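\documentclass[11pt, reqno]{amsart}

\usepackage{amssymb}

\newtheorem{Theo}{Theorem}
\newtheorem{Lemm}{Lemma}
\newtheorem*{Coro}{Corollary}

\def\a{\alpha}
\def\Ga{\Gamma}
\def\La{\Lambda}
\def\lbd{\lambda}
\def\eps{\varepsilon}
\def\cE{{\mathcal{E}}}
\def\esp{{\mathbb{E}}}
\def\pb{{\mathbb{P}}}
\def\rl{{\mathbb{R}}}
\def\ZZ{{\mathbb{Z}}}
\def\B{{\bf B}}
\def\Un{{\bf 1}}
\def\ii{{\rm i}}
\def\Ia{{\rm I}^{\a}_{0+}}

\begin{document}

\title[Fractional integral equations with an arbitrary weight]{Density solutions to fractional integral equations with an arbitrary weight}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Abel-Volterra equation; Gauge function; Generalized stable distribution; Harnack inequality; Mellin transform; Riemann-Liouville operator.}

\subjclass[2020]{26A33; 45D05; 45E10; 60E05; 60J50}

\begin{abstract}
We find all probability densities solving $f = q\,\Ia f$ on the half-line, for every $\a>0$ and every measurable $q\ge 0$. The case $q(x)=x^{-m}$ is due to Jedidi, Simon and Wang. For $\a\ge 1$ there is at most one density solution, and its existence is decided by an integral test. For $\a<1$, uniqueness holds if $q$ is locally in $L^p$ with $p>1/\a$, and may fail if $p=1/\a$. We also determine when uniqueness extends to integrable solutions of arbitrary sign. The threshold is $\a=3$ for general weights and $\a=4$ for power weights, and in the latter case we give all the integrable solutions.
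\end{abstract}

\maketitle

\section{Introduction and statement of the results}

Let $\a>0$ and let $q:(0,\infty)\to[0,\infty)$ be a Borel function, which we call a weight. This paper deals with the equation
\begin{equation}
\label{Main}
f(x)\; =\; \frac{q(x)}{\Ga(\a)}\int_0^x (x-y)^{\a-1} f(y)\, dy,
\end{equation}
that is $f=q\,\Ia f$ with $\Ia$ the Riemann-Liouville integral. A solution is a function $f\in L^1(0,\infty)$, real unless otherwise stated, which satisfies (\ref{Main}) almost everywhere. A density solution is a non-negative solution with integral one. Every probability density $f$ solves (\ref{Main}) for the weight $f/\Ia f$, where $0/0=0$. We ask which weights arise in this way, and whether the weight determines the density. Here are three examples.

\begin{itemize}
\item For $\a=1$, the weight is the reversed hazard rate $F'/F$ of the distribution function $F$. If $q$ is locally integrable on $(0,\infty)$, the only candidate is $F(x)=\exp(-\int_x^\infty q)$. It is admissible when $q$ is integrable at infinity but not at zero.

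\item For $b>0$, the Beta density $bx^{b-1}\Un_{(0,1)}(x)$ is a solution for the weight $\frac{\Ga(b+\a)}{\Ga(b)}\,x^{-\a}\Un_{(0,1)}(x)$.

\item For $q(x)=x^{-2\a}$, the inverse Gamma density $x^{-\a-1}e^{-1/x}/\Ga(\a)$ is a solution. So is the complex function $x^{-\a-1}e^{-c/x}$ whenever $\Re(c)>0$ and $c^\a=1$. Such a number $c\neq1$ exists exactly when $\a>4$.
\end{itemize}

The power weights $q(x)=x^{-m}$ lead to the generalized stable laws, which were studied for integer $m$ by Schneider \cite{Sch} and Pakes \cite{Pk}. For real $m$, Jedidi, Simon and Wang \cite{JSW} proved that a density solution $f_{m,\a}$ exists if and only if $m>\a$, that it is unique, and that it comes from an infinite product of Beta variables. Their proof turns (\ref{Main}) into a difference equation for the Mellin transform, and this is specific to power weights.

Inhomogeneous versions of (\ref{Main}) with power-like coefficients are treated in \cite{KS, AYB}. Boudabsa, Simon and Vallois \cite{BSV} consider related equations for distribution functions, with $\a\le1$; they obtain existence for power and exponential coefficients, and uniqueness under a bound of the same type. When $\a=n$ is an integer and $q$ is continuous, $h=\Ia f$ solves $h^{(n)}=qh$. The monotone solutions of such equations and their uniqueness are a classical topic, see \cite{HW, ET, El}, and we claim no novelty in this special case. For non-integer $\a$ we know of no earlier result covering general weights.

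We need some notation. Set $k(x)=x^{\a-1}/\Ga(\a)$ for $x>0$ and $k(x)=0$ for $x\le 0$. For a measure $\mu$ on $[0,\infty)$, put
$$T\mu(x)\;=\;q(x)\int k(x-y)\,\mu(dy)\qquad\mbox{and}\qquad R\;=\;\sum_{n\ge0}T^n.$$
Functions are identified with the measures they define, $0\cdot\infty=0$, and $\|\cdot\|$ is the total variation norm. Equation (\ref{Main}) reads $f=Tf$. The gauge of $q$ is the function $G:[0,\infty)\to[1,\infty]$ given by
$$G(x_0)\;=\;\|R\delta_{x_0}\|\;=\;1+\sum_{n\ge1}\int_{x_0<x_1<\dots<x_n}\prod_{i=1}^n k(x_i-x_{i-1})\,q(x_i)\,dx_1\ldots dx_n.$$
For $\a<1$ this is the Feynman-Kac gauge $\esp[\exp\int_0^\infty q(x_0+\sigma_t)\,dt]$ of the standard $\a$-stable subordinator $\sigma$; see \cite{FV} for its analogue for the fractional Laplacian. For $0\le\ell\le t$, define
$$\Phi_{\ell,t}\;=\;R\big(q\,k(\cdot-\ell)\,\Un_{(t,\infty)}\big),\qquad \La_\ell(t)\;=\;\|\Phi_{\ell,t}\|\;=\;\int_t^\infty k(x-\ell)\,q(x)\,G(x)\,dx,$$
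and introduce the set
$$\cE\;=\;\big\{\ell\ge0,\;\; G(\ell)=\infty\;\;\mbox{and}\;\;\La_\ell(t)<\infty\;\mbox{for all $t>\ell$}\big\}.$$
The following theorem describes all density solutions, without any assumption on the weight.

\begin{Theo}
\label{T1}
Let $\a>0$ and let $q$ be any weight.

{\em (a)} For every $\ell\in\cE$, the limit
\begin{equation}
\label{Lim}
f_\ell\;=\;\lim_{t\downarrow\ell}\,\frac{\Phi_{\ell,t}}{\La_\ell(t)}
\end{equation}
exists in $L^1(0,\infty)$. It is a density solution to (\ref{Main}), and the infimum of its support is $\ell$.

{\em (b)} The map $\pi\mapsto\int f_\ell\,\pi(d\ell)$ is a bijection from the probability measures on $\cE$ onto the density solutions to (\ref{Main}).

In particular, there is a density solution if and only if $\cE\neq\emptyset$, and there is exactly one if and only if $\cE$ is a singleton.
\end{Theo}

In most cases $\cE$ has at most one point and can be read off from $q$. Set
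$$Q(y)\;=\;\int_y^\infty k(x-y)\,q(x)\,dx,\qquad y\ge0,$$
and consider the integral test
\begin{equation}
\label{Test}
\int_0^1x^{\a-1}q(x)\,dx\;=\;\infty\qquad\mbox{and}\qquad\int_1^\infty x^{\a-1}q(x)\,dx\;<\;\infty.
\end{equation}

\begin{Coro}
{\em (a)} Let $\a\ge1$. For every weight there is at most one density solution. There is one if and only if, for some $\ell\ge0$, one has $Q(\ell)=\infty$ and $Q<\infty$ on $(\ell,\infty)$. If $q\in L^1_{\rm loc}(0,\infty)$, this condition is equivalent to (\ref{Test}).

{\em (b)} Let $\a<1$ and $q\in L^p_{\rm loc}(0,\infty)$ for some $p>1/\a$. There is at most one density solution, and there is one if and only if $0\in\cE$.

{\em (c)} Let $\a<1$ and suppose that for some constant $C$,
\begin{equation}
\label{Reg}
q(x)\;\le\;\frac{C}{x}\int_{x/2}^{2x}q(y)\,dy\;<\;\infty,\qquad x>0.
\end{equation}
There is a density solution, necessarily unique, if and only if (\ref{Test}) holds.
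\end{Coro}

Condition (\ref{Reg}) holds as soon as $x^\gamma q(x)$ is monotone for some $\gamma\in\rl$. For $q(x)=x^{-m}$, the test (\ref{Test}) is the condition $m>\a$ of \cite{JSW}. Part (a) implies that for every $\a\ge1$, a probability density $f$ is determined by the ratio $f/\Ia f$. We will see in Section 3 that (b) is false for $p=1/\a$, and that (\ref{Reg}) cannot be weakened to local boundedness in (c).

Next we ask whether the positivity of $f$ is needed for uniqueness.

\begin{Theo}
\label{T2}
{\em (a)} Suppose that $1\le\a\le3$, or that $\a<1$ and $q\in L^p_{\rm loc}(0,\infty)$ for some $p>1/\a$. Then every solution to (\ref{Main}) has constant sign. Hence every non-zero solution is a multiple of the unique density solution.

{\em (b)} For every $\a>3$ there is a weight $q\in C^\infty(0,\infty)$ for which (\ref{Main}) has both a density solution and a solution which changes sign.
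\end{Theo}

For the equation of \cite{JSW} the threshold is different, and the space of solutions can be computed.

\begin{Theo}
\label{T3}
Let $q(x)=x^{-m}$ with $m>\a$, and set $a=m-\a$. The density $f_{m,\a}$ extends holomorphically to the sector $|\arg z|<\pi\a/(2a)$ of the Riemann surface of the logarithm, and the functions
$$g_j(x)\;=\;f_{m,\a}(e^{2\ii\pi j/a}x),\qquad j\in\ZZ,\quad|j|<\a/4,$$
form a basis of the space of complex solutions to (\ref{Main}). This space has dimension $2\lceil\a/4\rceil-1$. In particular, $f_{m,\a}$ is the only solution with integral one if and only if $\a\le4$.
\end{Theo}

The proof of Theorem \ref{T1} follows the general scheme of Martin boundary theory \cite{Do}, with $\cE$ in the role of the minimal boundary. The main point is that each $\ell$ carries at most one density. For $\a\le1$ this comes from a maximum principle, and for $\a>1$ from a Harnack inequality whose constant does not depend on $q$. Theorem \ref{T2} uses the negative definiteness of $|x|^{\a-1}$ for $1<\a\le3$, which goes back to \cite{Sb}. Theorem \ref{T3} is proved in the manner of Wielandt's characterization of the Gamma function \cite{Re}. Section 2 contains the proofs. Section 3 gives two counterexamples, an extension to other kernels, and a bound on the number of solutions for larger $\a$.

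\section{Proofs}

\subsection{Proof of Theorem \ref{T1}}

Put $D=2^\a$. On $(0,\infty)$,
\begin{equation}
\label{Ker}
\mbox{$k$ is monotone,}\qquad\mbox{$xk(x)$ is non-decreasing,}\qquad k(2x)\le Dk(x).
\end{equation}
By Tonelli's theorem, $\|R\mu\|=\int G\,d\mu$ for $\mu\ge0$, and $G(\ell)=1+\La_\ell(\ell)$. We write $\Un_{>t}$ for $\Un_{(t,\infty)}$.

A finite signed measure $\mu$ on $[0,\infty)$ is called {\em regular beyond} $t>0$ if its restriction to $(t,\infty)$ has density $T\mu$, and if the numbers $\|T^n(\Un_{>t}|\mu|)\|$ are finite and tend to zero as $n\to\infty$. It is then regular beyond every $s\ge t$. A solution {\em starts at} $\ell$ if it vanishes on $(0,\ell)$ and is regular beyond every $t>\ell$. The solutions starting at $\ell$ form a vector space.

We first prove that a density solution starting at $\ell$ exists if and only if $\ell\in\cE$, and that it is unique and given by (\ref{Lim}). Replacing $q$ by $q(\ell+\cdot)$, we may assume $\ell=0$ for this purpose, and we abbreviate $\Phi_t=\Phi_{0,t}$ and $\La=\La_0$. Part (b) is proved in Paragraph \ref{Dec}.

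\subsubsection{Two lemmas}

For $z>s>0$, set
$$H_s^\mu(z)\;=\;\int_{[0,s]}k(z-y)\,\mu(dy).$$

\begin{Lemm}
\label{L1}
If $\mu$ is regular beyond $s$ and $H^\mu_s\ge0$ on $(s,\infty)$, then $\Un_{>s}\mu=R(\Un_{>s}\,qH_s^\mu)\ge0$.
\end{Lemm}

\begin{proof}
Let $u=\Un_{>s}\mu$ and $\phi=\Un_{>s}\,qH^\mu_s$. Then $\phi=u-Tu$, and all the functions $T^n|u|$ are integrable. Hence $\sum_{i<n}T^i\phi=u-T^nu$, which tends to $u$ in $L^1$.
\end{proof}

In particular, a non-zero solution starting at $0$ cannot vanish a.e.\ on an interval $(0,s)$.

\begin{Lemm}
\label{L2}
If $\mu\ge0$ is regular beyond $t$, then
$$\mu\;\ge\;D^{-1}\mu([0,t])\,\Phi_{2t}\quad\mbox{on $(t,\infty)$}\qquad\mbox{and}\qquad\mu\;\le\;3\,\mu([0,2t])\,\Phi_t\quad\mbox{on $(2t,\infty)$.}$$
\end{Lemm}

\begin{proof}
If $x>2t$ and $0\le y\le t$, then $k(x-y)\ge k(x)/D$ by (\ref{Ker}). The lower bound follows from Lemma \ref{L1} with $s=t$.

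For the upper bound, we average the identity of Lemma \ref{L1} over $s\in(t,2t)$. This gives $\mu=R\phi$ on $(2t,\infty)$, with
$$\phi(x)\;=\;q(x)\int k(x-y)\,\frac{{\rm Leb}\{s\in(t,2t),\;y\le s<x\}}{t}\,\mu(dy).$$
The integrand vanishes unless $x>\max(t,y)$ and $y<2t$. In that case $x\le3\max(x-y,t)$, and the integrand is at most
$$k(x-y)\min\Big(1,\frac{x-y}{t}\Big)\;=\;\frac{(x-y)k(x-y)}{\max(x-y,t)}\;\le\;\frac{xk(x)}{\max(x-y,t)}\;\le\;3k(x).$$
Thus $\phi\le3\mu([0,2t])\,qk\,\Un_{>t}$, and it remains to apply $R$.
\end{proof}

\subsubsection{Uniqueness for $\a\le1$}
\label{Small}

We show that every solution $g$ starting at $0$ has constant sign. Applied to the difference of two densities, this gives uniqueness.

Suppose $g\neq0$, set $F(x)=\int_0^xg$, and fix $\eps>0$. Since $F$ is not identically zero on $[0,\eps]$, the maximum of $|F|$ on this interval is attained at some $s\in(0,\eps]$. For $z>s$, an integration by parts gives
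$$H^g_s(z)\;=\;k(z)F(s)\;-\;\int_0^sk'(z-y)\,\big(F(s)-F(y)\big)\,dy.$$
As $k'\le0$, this has the sign of $F(s)$. By Lemma \ref{L1} applied to $g$ or $-g$, the function $g$ has constant sign on $(s,\infty)$, and hence on $(\eps,\infty)$. Since $\eps$ is arbitrary, the claim follows.

\subsubsection{Uniqueness for $\a>1$}

Let $f,g$ be non-negative and non-zero solutions starting at $0$. The functions $h_f=\Ia f$ and $h_g=\Ia g$ are finite, positive and non-decreasing on $(0,\infty)$. We will prove that their ratio $\rho=h_f/h_g$ satisfies the Harnack inequality
\begin{equation}
\label{Har}
\rho(z)\;\le\;2D\,\rho(s)\qquad\mbox{for all $s,z>0$.}
\end{equation}

Fix $z>s>0$ and write
$$H^f_s(z)\,h_g(s)\;=\;\int_0^s\!\!\int_0^sk(z-x)\,k(s-y)\,f(x)\,g(y)\,dx\,dy\;=\;J_1+J_2,$$
where $J_1$ and $J_2$ correspond to the regions $s-y\le2(s-x)$ and $s-y>2(s-x)$ respectively.

In the first region, put $u=z-s$, $b=s-x$ and $c=s-y\le2b$. We have
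$$k(u+b)\,k(c)\;\le\;D\,k(u+c)\,k(b),$$
as is seen by distinguishing three cases:
\begin{itemize}
\item if $c\ge b$, then $k(u+b)\le k(u+c)$ and $k(c)\le Dk(b)$;
\item if $c<b$ and $u\le b$, then $k(u+b)\le Dk(b)$ and $k(c)\le k(u+c)$;
\item if $c<b<u$, then $k(u+b)\le Dk(u+c)$ and $k(c)\le k(b)$.
\end{itemize}
This means that $k(z-x)k(s-y)\le Dk(z-y)k(s-x)$, whence $J_1\le DH^g_s(z)h_f(s)$.

In the second region we have $s-y<2(x-y)$, so that $k(s-y)\le Dk(x-y)$. Moreover, the equation gives $fh_g=qh_fh_g=gh_f$ a.e. Therefore
$$J_2\;\le\;D\int_0^sk(z-x)f(x)h_g(x)\,dx\;=\;D\int_0^sk(z-x)g(x)h_f(x)\,dx\;\le\;DH^g_s(z)h_f(s).$$

Adding the two bounds, we get $H^f_s\le2D\rho(s)H^g_s$ on $(s,\infty)$. Lemma \ref{L1} applied to $2D\rho(s)g-f$ shows that $f\le2D\rho(s)g$ a.e.\ on $(s,\infty)$. Hence, for $z>s$,
$$h_f(z)\;=\;H_s^f(z)+\int_s^zk(z-x)f(x)\,dx\;\le\;2D\rho(s)\,h_g(z).$$
This is (\ref{Har}) for $z>s$. Exchanging $f$ and $g$ gives the case $z<s$.

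Now let $\lbd=\inf\rho$. The function $f-\lbd g=q(h_f-\lbd h_g)$ is a non-negative solution starting at $0$. If it were non-zero, (\ref{Har}) would apply to the pair $(f-\lbd g,g)$. This is impossible, because the corresponding ratio $\rho-\lbd$ would be positive with infimum zero. Thus $f=\lbd g$, and $f=g$ if both are densities.

\subsubsection{Existence}

Suppose first that $f$ is a density solution starting at $0$. Its distribution function $F$ is positive on $(0,\infty)$, and integrating the bounds of Lemma \ref{L2} yields
$$F(t)\La(2t)\;\le\;D\qquad\mbox{and}\qquad1-F(2t)\;\le\;3F(2t)\La(t),\qquad t>0.$$
The first inequality shows that $\La$ is finite on $(0,\infty)$. The second shows that $\La(t)\to\infty$ as $t\to0$, that is $G(0)=\infty$. Hence $0\in\cE$.

Conversely, suppose $0\in\cE$. Let $\eps$ be so small that $\La(\eps)\ge1$, and consider the probability density $u_\eps=\Phi_\eps/\La(\eps)$. It satisfies
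\begin{equation}
\label{App}
u_\eps\;=\;\frac{qk\,\Un_{>\eps}}{\La(\eps)}\;+\;Tu_\eps.
\end{equation}
For every $t>0$ we have $\|T^n\Phi_t\|\to0$, since this is the tail of a convergent series. Hence the measure $\delta_0/\La(\eps)+u_\eps$, whose mass is at most $2$, is regular beyond $\eps$. By Lemma \ref{L2}, for $t\ge\eps$,
\begin{equation}
\label{Dom}
\La(2t)\int_0^tu_\eps\;\le\;D\qquad\mbox{and}\qquad u_\eps\;\le\;6\,\Phi_t\quad\mbox{on $(2t,\infty)$.}
\end{equation}

Let $\eps_n\to0$. Since $\La(0+)=\infty$ and each $\Phi_t$ is integrable, (\ref{Dom}) shows that $(u_{\eps_n})$ is uniformly integrable and tight. By the Dunford-Pettis theorem, a subsequence converges weakly in $L^1$ to a probability density $f$, and $f\le6\Phi_t$ on $(2t,\infty)$ for every $t>0$.

For a.e.\ $x$, one has $\Ia\Phi_t(x)<\infty$ for all rational $t>0$. Fix such an $x$ and a rational $t<x/4$. The function $k(x-\cdot)$ is bounded on $(0,x-\delta)$ for every $\delta>0$. By (\ref{Dom}), the contribution of $(x-\delta,x)$ to $\Ia u_{\eps_n}(x)$ tends to zero with $\delta$, uniformly for large $n$. Hence $\Ia u_{\eps_n}(x)\to\Ia f(x)$ along the subsequence, and (\ref{App}) gives $u_{\eps_n}\to Tf$ a.e. By Vitali's theorem this convergence holds in $L^1$, so that $f=Tf$.

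Finally $\|T^n(\Un_{>2t}f)\|\le6\|T^n\Phi_t\|\to0$, so that $f$ starts at $0$. By uniqueness, $f$ does not depend on the subsequence. This proves (\ref{Lim}) and Part (a).

\subsubsection{The decomposition}
\label{Dec}

The second condition in the definition of $\cE$ is preserved when $\ell$ increases, so $\cE$ is a Borel set. The map $\ell\mapsto f_\ell$ is Borel by (\ref{Lim}), and every mixture $f=\int f_\ell\,\pi(d\ell)$ is a density solution by Tonelli's theorem. The numbers $\|T^n(\Un_{>t}f_\ell)\|$ are at most one. They equal one if $\ell\ge t$ and tend to zero if $\ell<t$. Therefore
$$\pi([t,\infty))\;=\;\lim_{n\to\infty}\|T^n(\Un_{>t}f)\|,\qquad t>0,$$
and $f$ determines $\pi$.

It remains to show that every density solution $f$ is such a mixture. Let $h=\Ia f$ and $A=\{0<h<\infty\}$, and observe that $f=0$ a.e.\ outside $A$. Let $(X_n)$ be the Markov chain on $A$ with initial density $f$ and transition kernel $k(x-y)f(y)\,dy/h(x)$. It decreases strictly to a limit $L\ge0$. Since $f=qh$, the vector $(X_0,\ldots,X_n)$ has density
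$$f(x_n)\prod_{i=0}^{n-1}q(x_i)\,k(x_i-x_{i+1})$$
on $A^{n+1}$. This expression vanishes a.e.\ outside $A^{n+1}$, because its total integral is $\|T^nf\|=1$.

Disintegrate the law of $(X_0,L)$ as $\eta_\ell(dx)\,\pi(d\ell)$. By the Markov property at time $n\ge1$, for all Borel sets $B,B'$ and all $t\ge0$,
\begin{equation}
\label{Mar}
\pb[X_0\in B,\,X_n>t,\,L\in B']\;=\;\int_{B'}\pi(d\ell)\int_BT^n(\Un_{>t}\eta_\ell)(x)\,dx.
\end{equation}
Take $n=1$, $t=0$, and let $B$ run through a countable generating algebra. We obtain $\eta_\ell=T\eta_\ell$ for $\pi$-a.e.\ $\ell$. Thus $\eta_\ell$ is a density solution, and it vanishes on $(0,\ell)$ since $X_0>L$.

It follows that $\|T^n(\Un_{>t}\eta_\ell)\|$ is non-increasing in $n$ and in $t$. By (\ref{Mar}),
$$\int_{[0,t)}\|T^n(\Un_{>t}\eta_\ell)\|\,\pi(d\ell)\;=\;\pb[X_n>t>L]\;\to\;0\qquad\mbox{as $n\to\infty$.}$$
Using this for rational $t$, we see that $\eta_\ell$ starts at $\ell$ for $\pi$-a.e.\ $\ell$. By the preceding paragraphs, $\ell\in\cE$ and $\eta_\ell=f_\ell$ for $\pi$-a.e.\ $\ell$. Hence $f=\int f_\ell\,\pi(d\ell)$. \qed

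\subsection{Proof of the Corollary}

\subsubsection{Part {\em (a)}}

Here $k$ is non-decreasing and $Q$ is non-increasing. Bounding $k(x_i-x_{i-1})$ by $k(x_i-x_0)$ in the definition of $G$, we get
$$1+Q\;\le\;G\;\le\;e^Q.$$
Thus $G(\ell)=\infty$ if and only if $Q(\ell)=\infty$. For $t>\ell$ and $y=(\ell+t)/2$, we have $k(x-t)\le k(x-\ell)\le Dk(x-y)$ when $x>t$, so that
$$Q(t)\;\le\;\La_\ell(t)\;\le\;D\,e^{Q(t)}\,Q(y).$$
Hence $\cE$ is the set of all $\ell$ such that $Q(\ell)=\infty$ and $Q<\infty$ on $(\ell,\infty)$. This set has at most one point. If $q$ is locally integrable, then for each $y>0$ the finiteness of $Q(y)$ is equivalent to the second condition in (\ref{Test}). So $\cE\subset\{0\}$, with equality exactly under (\ref{Test}).

\subsubsection{Part {\em (b)}}

Let $0<s<t<\infty$ and let $p'$ be the conjugate exponent of $p$, so that $(1-\a)p'<1$. For $u\ge0$ vanishing on $(0,s)$, H\"older's inequality gives
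\begin{equation}
\label{Con}
\int_s^te^{-\lbd x}\,Tu(x)\,dx\;\le\;\|q\|_{L^p(s,t)}\,\|e^{-\lbd\cdot}k\|_{L^{p'}(0,\infty)}\int_s^te^{-\lbd x}u(x)\,dx\;\le\;\frac12\int_s^te^{-\lbd x}u(x)\,dx
\end{equation}
if $\lbd$ is large enough, independently of $u$. A solution vanishing on $(0,s)$ therefore vanishes on every $(s,t)$. By Theorem \ref{T1} (a), this forces $\cE\subset\{0\}$.

\subsubsection{Part {\em (c)}}

By (\ref{Reg}) the weight is locally bounded, so Part (b) applies. Splitting the integral at $2y$ and using (\ref{Reg}) on $(y,2y)$, we find a constant $C'$ such that
\begin{equation}
\label{Cmp}
\int_y^tk(x-y)\,q(x)\,dx\;\le\;C'\int_{y/2}^{4t}x^{\a-1}q(x)\,dx,\qquad0<y<t\le\infty.
\end{equation}

Suppose $0\in\cE$. The second condition in (\ref{Test}) follows from $\La_0(1)<\infty$. If the first one failed, (\ref{Cmp}) would give $\int_0^tf_0\le\frac12\int_0^tf_0$ for small $t$, contradicting Theorem \ref{T1} (a).

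Conversely, suppose (\ref{Test}). Then $G(0)\ge Q(0)=\infty$. By (\ref{Cmp}), there is $t$ such that $Q\le1/4$ on $[t,\infty)$. Fix $s\in(0,t)$, choose $\lbd>0$ with $\lbd^{-\a}\sup_{[s,t]}q\le1/4$, and set $w(y)=e^{\lbd(t-y)_+}$. Splitting the integral at $t$, we get
$$\int_y^\infty k(x-y)\,q(x)\,w(x)\,dx\;\le\;\frac{w(y)}{4}+Q(\max(y,t))\;\le\;\frac{w(y)}{2},\qquad y\ge s.$$
Since $w\ge1$, iterating this inequality gives $G\le2w$ on $[s,\infty)$. Thus $G$ is bounded there, and $\La_0(s)<\infty$. Hence $0\in\cE$. \qed

\subsection{Proof of Theorem \ref{T2}}

\subsubsection{The case $\a<1$}

Let $g$ be a solution and $t>0$. Then $g\Un_{(0,t)}$ is a solution for the weight $q\Un_{(0,t)}$, and it starts at $0$ by (\ref{Con}). By Paragraph \ref{Small} it has constant sign. Since $t$ is arbitrary, so has $g$.

\subsubsection{The case $1\le\a\le3$}

Let $g\neq0$ be a solution and let $\ell$ be the infimum of its support. Set $F(t)=\int_0^tg$ and $h=\Ia g$, which is continuous. For $t>\ell$,
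\begin{equation}
\label{Ene}
\int_0^tg(x)h(x)\,dx\;=\;\int_0^tq(x)h(x)^2\,dx\;>\;0.
\end{equation}
We claim that the left-hand side is at most $F(t)h(t)$. For $\a=1$ it equals $F(t)^2/2$ and $h=F$, so this is clear.

For $1<\a\le3$, recall that $\iint|x-y|^{\a-1}\nu(dx)\nu(dy)\le0$ for every compactly supported signed measure $\nu$ with $\nu(\rl)=0$. Indeed, for $\a<3$ the function $|x|^{\a-1}$ is a positive multiple of $\int_0^\infty(1-\cos\xi x)\,\xi^{-\a}d\xi$, and for $\a=3$ the double integral is $-2(\int x\,\nu(dx))^2$. With $\nu=g\Un_{(0,t)}-F(t)\delta_t$, this inequality becomes
$$2\int_0^tg(x)h(x)\,dx\;-\;2F(t)h(t)\;\le\;0,$$
which proves the claim. Consequently $h$ has no zero on $(\ell,\infty)$, and $g=qh$ has constant sign. The last assertion of Part (a) follows from the Corollary.

\subsubsection{The case $\a>3$}

For $\a>4$ any weight $x^{-m}$ with $m>\a$ will do. Indeed, Theorem \ref{T3}, whose proof is independent of this paragraph, provides a non-zero real solution with integral zero.

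Suppose $3<\a\le4$. Lipschitz's summation formula states that
$$\sum_{n\ge1}n^{\a-1}e^{-nw}\;=\;\Ga(\a)\sum_{j\in\ZZ}(w+2\ii\pi j)^{-\a},\qquad\Re(w)>0.$$
Letting $w\to\ii\pi$, we deduce
$$\lim_{z\uparrow1}\,\sum_{n\ge1}(-z)^nn^{\a-1}\;=\;2\,\Ga(\a)\cos\Big(\frac{\pi\a}{2}\Big)\sum_{j\ge0}((2j+1)\pi)^{-\a}\;>\;0.$$
Fix $z\in(0,1)$ for which the series on the left is positive. The ratio $(1-r^n)/(1-r)$ is at most $n$ and tends to $n$ as $r\uparrow1$. By dominated convergence, there is $r\in(0,1)$ such that
$$S\;=\;\sum_{n\ge1}(-z)^n(1-r^n)^{\a-1}\;>\;0.$$

Let $0<\delta<1-r$ and let $\varphi$ be a smooth probability density supported in $J=[1-\delta,1]$. Set
$$g(x)\;=\;\sum_{n\ge0}(-z)^nr^{-n}\varphi(r^{-n}x)\qquad\mbox{and}\qquad h\;=\;\Ia g.$$
The function $g$ is integrable and changes sign, and $g,h$ are smooth on $(0,\infty)$. For $x\le1$,
$$g(rx)\;=\;-zr^{-1}g(x)\qquad\mbox{and}\qquad h(rx)\;=\;-zr^{\a-1}h(x).$$
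As $\delta\to0$, one has $\sup_J|\Ga(\a)h-S|\to0$: the term $n=0$ contributes at most $\delta^{\a-1}$ to $\Ga(\a)h$, and the other terms converge by dominated convergence. Choose $\delta$ such that $h>0$ on $J$. Then $(-1)^nh>0$ and $(-1)^ng\ge0$ on $r^nJ$.

Define $q=g/h$ on the disjoint intervals $r^nJ$, $n\ge0$, and $q=0$ elsewhere. This is a smooth weight, and $g=qh$. Since $q(rx)=r^{-\a}q(x)$ for $x\le1$, all the intervals $r^nJ$ contribute the same positive amount to $\int x^{\a-1}q(x)\,dx$. Hence (\ref{Test}) holds, and there is also a density solution. \qed

\subsection{Proof of Theorem \ref{T3}}

Let $X$ have density $f_{m,\a}$ and set $M(s)=\esp[X^{-s}]$. We use three facts from \cite[Sections 1, 2.1 and 3.1.1]{JSW}. First, $1/X$ has the law of a constant multiple of the a.s.\ convergent product $\prod_{n\ge0}\B_n/\esp[\B_n]$, where the $\B_n$ are independent Beta variables with parameters $(a+an,\a)$. Second, $M$ is finite for $\Re(s)>-a$, where
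\begin{equation}
\label{Fun}
M(s+a)\;=\;\frac{\Ga(m+s)}{\Ga(a+s)}\,M(s).
\end{equation}
Third, if $\a$ is an integer then
\begin{equation}
\label{Int}
M(s)\;=\;a^{\a s/a}\prod_{i=0}^{\a-1}\frac{\Ga(1+(i+s)/a)}{\Ga(1+i/a)}\cdot
\end{equation}

By Malmsten's formula,
$$\esp[\B_n^s]\;=\;\exp\int_0^\infty(e^{-sx}-1)\,\frac{e^{-(a+an)x}(1-e^{-\a x})}{x(1-e^{-x})}\,dx.$$
Multiplying over $n$, we obtain a real constant $c$ such that
$$M(s)\;=\;\exp\Big(cs+\int_0^\infty(e^{-sx}-1+sx)\,\nu(x)\,dx\Big),\qquad\nu(x)\;=\;\frac{e^{-ax}(1-e^{-\a x})}{x(1-e^{-x})(1-e^{-ax})},$$
first for imaginary $s$ and then for $\Re(s)>-a$ by analyticity. In particular $M$ has no zeros. The function $x^2e^{-\sigma x}\nu(x)$ is bounded and tends to $\a/a$ as $x\to0$, locally uniformly in $\sigma>-a$. With $\theta=\pi\a/(2a)$, it follows that
\begin{equation}
\label{Decay}
\log|M(\sigma+\ii t)|\;=\;\log M(\sigma)-\int_0^\infty(1-\cos tx)\,e^{-\sigma x}\nu(x)\,dx\;=\;-\theta|t|+o(|t|)
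\end{equation}
as $|t|\to\infty$, locally uniformly in $\sigma>-a$.

\subsubsection{The $g_j$ are independent solutions}

By (\ref{Decay}), the inversion formula
$$f_{m,\a}(z)\;=\;\frac{1}{2\ii\pi}\int_{\Re(s)=\sigma}M(s)\,z^{s-1}\,ds,\qquad\sigma>-a,$$
gives a holomorphic extension to $|\arg z|<\theta$, which does not depend on $\sigma$. Put $\omega_j=2\pi j/a$, so that $|\omega_j|<\theta$ if and only if $|j|<\a/4$. For such $j$ we have $|g_j(x)|\le C_\sigma x^{\sigma-1}$ for every $\sigma>-a$. Thus $g_j$ is integrable, with Mellin transform
\begin{equation}
\label{Mj}
\int_0^\infty x^{-s}g_j(x)\,dx\;=\;e^{\ii\omega_j(s-1)}M(s).
\end{equation}
In particular the $g_j$ are linearly independent. For $\Re(s)>0$, the operator $\Ia$ maps $x^{s-1}$ to $x^{s+\a-1}\Ga(s)/\Ga(s+\a)$. By Fubini's theorem and (\ref{Fun}),
$$\Ia g_j(x)\;=\;\frac{1}{2\ii\pi}\int_{\Re(s)=a}M(s-a)\,e^{\ii\omega_j(s-1)}\,x^{s+\a-1}\,ds\;=\;e^{\ii a\omega_j}x^mg_j(x)\;=\;x^mg_j(x).$$

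\subsubsection{There are no other solutions}

Let $g$ be a complex solution. Subtracting a multiple of $g_0$, we may assume $\int_0^\infty g=0$. Set $F(x)=\int_0^xg$. The equation gives
$$|F(x)|\;\le\;\int_x^\infty|g|\;\le\;\|g\|\,\sup_{y>0}\int_x^\infty k(v-y)\,v^{-m}\,dv\;=\;O(x^{-a}),$$
the last estimate being obtained by separating the cases $y\le x/2$ and $y>x/2$. The equation can also be written as
\begin{equation}
\label{Spl}
x^ag(x)\;=\;\int_0^x\kappa(x/y)\,g(y)\,\frac{dy}{y}\;+\;\frac{F(x)}{\Ga(\a)\,x},\qquad\kappa(v)\;=\;\frac{(1-1/v)^{\a-1}-1}{\Ga(\a)\,v}\,\Un_{\{v>1\}}.
\end{equation}
Since $\kappa$ is integrable, so is the first term on the right-hand side. The left-hand side is integrable at zero, and $F(x)/x$ is integrable at infinity. It follows that both $x^ag(x)$ and $F(x)/x$ are integrable on $(0,\infty)$. The Mellin transform $N(s)=\int_0^\infty x^{-s}g(x)\,dx$ is therefore bounded and continuous on the strip $\Sigma=\{-a\le\Re(s)\le0\}$, and holomorphic in its interior.

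For imaginary $s\neq0$ we have
$$\int_0^\infty v^{-s}\kappa(v)\,dv\;=\;\frac{\Ga(s)}{\Ga(s+\a)}-\frac{1}{\Ga(\a)\,s}\qquad\mbox{and}\qquad\int_0^\infty x^{-s-1}F(x)\,dx\;=\;\frac{N(s)}{s}\cdot$$
The first identity follows by continuity from the Beta integral for $\Re(s)>0$, and the second from an integration by parts. Hence (\ref{Spl}) yields
\begin{equation}
\label{FunN}
N(\ii t-a)\;=\;\frac{\Ga(\ii t)}{\Ga(\ii t+\a)}\,N(\ii t),\qquad t\in\rl\setminus\{0\}.
\end{equation}

By (\ref{Fun}), the function $1/M$ extends continuously to $\Sigma$ as $\Ga(m+s)/(\Ga(a+s)M(s+a))$. Set $P=N/M$ on $\Sigma$. By (\ref{FunN}) and continuity, $P(\ii t-a)=P(\ii t)$ for all real $t$. By Morera's theorem, $P$ extends to an entire function with period $a$, so that $P(s)=\sum_{j\in\ZZ}c_je^{\ii\omega_js}$ with
$$c_j\;=\;\frac1a\int_{-a}^0P(\sigma+\ii t)\,e^{-\ii\omega_j(\sigma+\ii t)}\,d\sigma\qquad\mbox{for every real $t$.}$$
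By (\ref{Decay}) and Stirling's formula, $|P(\sigma+\ii t)|\le e^{\theta|t|+o(|t|)}$ uniformly on $\Sigma$. Letting $t\to\pm\infty$, we find $c_j=0$ whenever $|\omega_j|>\theta$, that is $|j|>\a/4$.

If $\a=4n$ with $n$ an integer, we must also exclude $j=\pm n$. In this case (\ref{Int}) and Stirling's formula give $e^{\theta|t|}|M(\ii t)|\to\infty$ as $|t|\to\infty$. Since $N$ is bounded,
$$|c_{\mp n}|\;=\;\lim_{t\to\pm\infty}e^{-\theta|t|}\,|P(\ii t)|\;=\;0.$$

In all cases, $N(s)=\sum_{|j|<\a/4}c_je^{\ii\omega_js}M(s)$ on the imaginary axis. By (\ref{Mj}) and the injectivity of the Mellin transform, $g$ is a linear combination of the $g_j$. \qed

\section{Further remarks}

\subsection{Two counterexamples for $\a<1$}

These examples show why the assumptions in Parts (b) and (c) of the Corollary are there.

\subsubsection{Non-uniqueness for $p=1/\a$}

Choose $b>0$ so small that $\lbd=\Ga(b+\a)/\Ga(b)$ satisfies $\lbd\Ga(1-\a)<1$, and set
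$$q(x)\;=\;\lbd\,x^{-\a}\,\Un_{(0,1/2)}(x)\;+\;\frac{\lbd\,(x-1)^{-\a}}{1-\log(x-1)}\,\Un_{(1,2)}(x).$$
This weight belongs to $L^{1/\a}_{\rm loc}(0,\infty)$. Its translate $q(1+\cdot)$ satisfies (\ref{Test}) and (\ref{Reg}), so there is a density solution vanishing on $(0,1)$.

To construct another one, let $u(x)=x^{b-1}\Un_{(0,1/2)}(x)$ and $w(x)=(x-1)^{-\a}\Un_{(1,2)}(x)$. Then $Tu=u+\phi$, where $\phi\ge0$ is bounded by a multiple of $w$. Moreover $Tw\le\lbd\Ga(1-\a)w$, so that $R\phi$ is integrable. Hence $u+R\phi$ is a non-negative solution which does not vanish near zero.

\subsubsection{Failure of the integral test}

Let $\delta_n=8^{-n}$, $J_n=[2^{-n},2^{-n}+\delta_n]$ and
$$q\;=\;\sum_{n\ge1}\delta_n^{-(1+\a)/2}\,\Un_{J_n}.$$
This weight is locally bounded and $\int_0^\infty x^{\a-1}q(x)\,dx\le\sum_{n\ge1}2^{-n(1-\a)/2}<\infty$, so (\ref{Test}) fails. However, each square $J_n\times J_n$ contributes at least $k(1)/\Ga(\a+2)$ to the double integral in the series defining $G(0)$. Thus $G(0)=\infty$. As $Q$ vanishes on $[1,\infty)$, the argument used for Part (c) of the Corollary shows that $G$ is bounded on $[s,\infty)$ for every $s>0$. Hence $0\in\cE$, and there is a density solution.

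\subsection{Other kernels}

The scaling property of $k$ plays no role in Section 2.1. That proof only requires $k$ to be positive and $C^1$ on $(0,\infty)$, integrable at zero, and to satisfy (\ref{Ker}) for some $D\ge1$. The two uniqueness arguments then cover the non-increasing and the non-decreasing kernels respectively. So Theorem \ref{T1} holds for the equation $f=q\,(k*f)$ with any such kernel, and Part (a) of the Corollary, in terms of $Q$, holds when $k$ is moreover non-decreasing.

\subsection{The number of solutions for larger $\a$}

Suppose $4j+1\le\a\le4j+3$ for some integer $j\ge1$. Then, for every weight, the space of solutions has dimension at most $2j+1$. By Theorem \ref{T3}, this bound is attained by the power weights.

To see the bound, let $g$ be a solution and suppose that the moments of $u=g\Un_{(0,t)}$ of orders $0,\ldots,2j$ vanish. If $4j+1<\a<4j+3$, the classical Fourier representation of $|x|^{\a-1}$ gives
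$$\iint|x-y|^{\a-1}u(x)u(y)\,dx\,dy\;=\;\frac{\Ga(\a)\cos(\pi\a/2)}{\pi}\int_\rl|\hat u(\xi)|^2\,|\xi|^{-\a}\,d\xi\;\le\;0.$$
At the two endpoints, the same inequality follows from the binomial formula. By (\ref{Ene}), we must have $u=0$. Thus the restrictions of the solutions to $(0,t)$ span a space of dimension at most $2j+1$. The bound follows, because a finite independent family remains independent on $(0,t)$ for large $t$.

When $4j-1<\a<4j+1$ the above quadratic form has the opposite sign, and we have not determined the largest possible dimension. This question concerns only the solutions which change sign: by the Corollary, the non-negative ones are always proportional.

\end{document}
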